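# PEAK STRUCTURE AND EFFECTIVE TILT OF AC DRIVEN JUMP DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long jumps of a weakly damped particle on a tilted periodic substrate synchronize with an ac drive. We derive this effect, so far known from simulation, in the energy-diffusion limit. At low temperature we obtain the law of the jump durations in closed form, including the shift of its first peak from half a period to a full period. At every temperature and frequency we prove that the tail of the distribution decays as if the tilt had a static value $\bar F_0$ with $F_0-\gamma\Delta F/\sqrt{\gamma^2+\Omega^2}\le\bar F_0\le F_0$. The amplitude $\Delta F$ need not be small, and the frequency factor is optimal.

---

Surface diffusion, ionic conduction and Josephson junctions share the Langevin equation

$$\ddot x=-\gamma\dot x-\omega_0^2\sin x+F(t)+\xi(t),\qquad F(t)=F_0+\Delta F\cos\Omega t, \tag{1}$$

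where $\xi$ is Gaussian white noise with $\langle\xi(t)\xi(0)\rangle=2\gamma kT\delta(t)$. At *low damping* and constant tilt, a running state coexists with the locked one above $F_1=(4/\pi)\gamma\omega_0$. At low temperature it is the longer lived of the two above $F_2\simeq3.36\gamma\omega_0$ [1,2].

Talkner *et al.* [3] predicted that a slow ac field promotes multiple jumps. Borromeo and Marchesoni [4] then simulated Eq. (1) and made two observations on the distribution of the jump durations $T_x$. Its first peak moves from about $T_\Omega/2$ to $T_\Omega=2\pi/\Omega$ as $F_0$ goes from $F_2$ to $F_2+\Delta F$. Its exponential background corresponds to an effective tilt with $F_0-\Delta F<\bar F_0<F_0$. They explained both qualitatively, by analogy with stochastic resonance. Running times at zero dc bias were later simulated in [5].

General theories of driven residence times assume weak noise or given two-state rates [6–8]. The logarithmic susceptibility [9] gives the activation energy to first order in the drive. Comparison theorems for periodic parabolic operators [10] hold at any noise level, but they concern a static drift with a periodic killing term, and there modulation *slows* the decay. To our knowledge, none of these results bounds $\bar F_0$ at finite temperature and amplitude.

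In this report we first derive the shape and position of the peaks at low temperature (Theorem 1). We then bound the effective tilt at all temperatures and frequencies (Theorem 2).

&nbsp;

Put $\omega_0=1$, measure time in units of $1/\gamma$, and define

$$\theta=kT,\quad f=F/\gamma,\quad f_0=F_0/\gamma,\quad A=\Delta F/\gamma,\quad \omega=\Omega/\gamma,\quad P=2\pi/\omega .$$

We let $\gamma\to0$ with these quantities fixed. With $v$ the physical velocity and $B$ a Brownian motion, the energy $E=v^2/2+1-\cos x$ obeys
$$dE=(\theta+fv-v^2)\,dt+\sqrt{2\theta}\,v\,dB.$$
Three branches of orbits meet at the separatrix $E=2$: the well ($\epsilon=0$), forward rotation ($\epsilon=1$) and backward rotation ($\epsilon=-1$). In terms of the action $I=(2\pi)^{-1}\oint|v\,dx|$, averaging over an orbit gives the generator

$$L=\Big(\frac{dI}{dE}\Big)^{-1}\big[\theta\,\partial_EI\,\partial_E+(\epsilon f-I)\,\partial_E\big]. \tag{2}$$

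At the separatrix the diffusive fluxes are matched, with $I=I_c=4/\pi$ on the running branches and $I=2I_c$ in the well. This is the standard low-friction description [1,2]; see [11] for a convergence proof at $f=0$. We take it as our model, and both theorems refer to it.

A *jump* is an excursion along the forward branch, so it ends when the particle first fails to clear a barrier. On that branch

$$L=\theta\,\partial_ID\,\partial_I+(f-I)\,\partial_I,\qquad D=I\,\frac{dI}{dE}. \tag{3}$$

Primes will denote derivatives with respect to $I$. We set $m=1/D$ and

$$h(I)=\int_{I_c}^Im\,dJ,\qquad U(I)=\int_f^I(J-f)\,m\,dJ,\qquad W(f)=U(I_c)=\int_{I_c}^fh\,dI. \tag{4}$$

At constant tilt, (3) has scale function $\int e^{U/\theta}dh$ and stationary weight $\rho=e^{-U/\theta}$. The retrapping barrier $W$ increases with $f$ and equals the well depth 2 at $f_2=F_2/\gamma$.

We often use *comparison*: two solutions of (3) with the same noise stay ordered if their initial values and tilts are ordered. Throughout we assume

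$$f_0-A\ge\sqrt2. \tag{5}$$

This means $F_0-\Delta F\gtrsim0.42F_2$, which covers the locked-to-running crossover.

&nbsp;

We begin with the peaks. The particle rises from the bottom of a well to the separatrix at the Kramers rate $k_0=(8/\pi\theta)e^{-2/\theta}$. We match the period to this rate, $P=\kappa/k_0$ with $\kappa>0$ fixed, and use the phase $s=t/P$, so that $f(s)=f_0+A\cos2\pi s$. Define

$$\Pi(s)=\frac{f(s)-I_c}{f(s)+I_c},\qquad n_\alpha(y)=\kappa\,\Pi(\alpha-y)\exp\Big[-\kappa\int_{-\alpha}^{\alpha-y}\Pi\,ds\Big],\quad 0<y<2\alpha. \tag{6}$$

Fix $I_b\in(I_c,f_0-A)$ and call a jump *long* if it reaches $I_b$.

**Theorem 1.** *Let $A>0$, start the particle at $E=1$, and let $\theta\to0$.*

*(i) If $f_0<f_2-A$, all jumps in a fixed number of periods have $T_x/P\to0$ in probability.*

*(ii) If $|f_0-f_2|<A$, define $\alpha\in(0,\frac12)$ by $\cos2\pi\alpha=(f_2-f_0)/A$. In the limit, each window $|s-j|<\alpha$, $j=1,2,\dots$, carries at most one jump with $T_x/P>0$. Its duration $y=T_x/P$ has the subprobability density $n_\alpha(y)$.*

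*(iii) If $f_0>f_2+A$, each long jump has $T_x/P\to\infty$ in probability. From the second long jump on, $y=T_x/P \bmod 1$ converges in law to*

$$\Pi(\tfrac12)\,\delta_0+\big[1-\Pi(\tfrac12)\big]\,\frac{n_{1/2}(y)\,dy}{\int_0^1n_{1/2}}. \tag{7}$$

*Proof.* The window mechanism is that of Freidlin [6]. The particular feature here is that the drive does not modulate the unlocking barrier. We use three ingredients.

*(a) The well.* The tilt does not enter (2) when $\epsilon=0$. By the classical exponential exit law [12], the time to go from $E=1$ to the separatrix, multiplied by $k_0$, tends to a unit exponential variable.

*(b) The separatrix.* Start there with a constant tilt. Continue $U$ to all branches by $dU/dE=1-\epsilon f/I$, shifted to vanish at $E=2$. The backward branch always returns the particle. The odds of reaching $I_b$ before $E=1$ are therefore the inverse ratio of the integrals $\int e^{U/\theta}dE/I$ along the two routes. By Laplace's method these integrals are asymptotic to $\theta/(f-I_c)$ and $\theta/2I_c$. A long jump is thus launched with probability $\Pi+o(1)$, the familiar separatrix-crossing probability [13].

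Both routes are downhill in $U$, so the choice takes a mean time $e^{o(1)/\theta}$. During a time $\sqrt P$ the true tilt changes by $O(P^{-1/2})$. By Girsanov's formula and $D\ge1$ (shown below), this changes the law of the path by a relative entropy $O(P^{-1/2}/\theta)\to0$. The result therefore holds for the driven particle.

*(c) The running state.* For a constant tilt $f>I_b$, fixed $\delta,\eta,R>0$ and small $\theta$:

- (c1) From $I\ge f$, the jump ends within a time $P$ with probability at most $Pe^{-[W(f)-\eta]/\theta}$.
- (c2) From $I\le R$, it ends within $\delta P$ with probability at least $\frac12\min\{1,Pe^{-[W(f)+\eta]/\theta}\}$. This probability tends to 1 if $W(f)<2$.
- (c3) If reflected at $I_c$, the process rises to the level $f$ within $\delta P$, except with probability $e^{-\sqrt P}$. From $I_b$ it reaches $f$ before $I_c$ with probability tending to 1.

These are the usual exit estimates [12]. To obtain them, cut the path into cycles from the level $f$ down to $f-\zeta$ and back. By the scale function, a cycle ends the jump with probability $e^{-[W-U(f-\zeta)+o(1)]/\theta}$. Its duration exceeds a positive constant with probability at least $\frac12$, and has mean $e^{[U(f-\zeta)+o(1)]/\theta}$. Taking $\zeta$ small gives (c1) and (c2). Motion towards $f$ is downhill and takes a mean time $e^{o(1)/\theta}$, so the iterated Markov inequality and the scale function give (c3).

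Comparison with the reflected stationary process at tilt $f_0+A$ also shows that, for large $R$, the driven particle has $I>R$ at a given time with probability at most $e^{-cR^2/\theta}$.

By (a) and (b), a locked particle launches long jumps at the limiting rate $\kappa\Pi(s)$ per period. When a jump ends, another long jump follows at once with probability $\Pi(s)$; otherwise the particle locks. The number of long jumps per period is therefore bounded in probability.

Now note that $\theta\ln P\to2$. By comparison and (c), a long jump survives any closed arc of phases on which $f>f_2$, and it ends within $o(P)$ wherever $f<f_2$. This proves (i).

In case (ii), the same statements show that the particle is locked at phase $j-\alpha$ with probability tending to 1. The first long jump launched after that phase, if it starts inside the window, ends at phase $j+\alpha+o(1)$. The relaunches that follow are finite in number and last $o(P)$. A start at phase $j+\alpha-y$ has density $n_\alpha(y)$, which proves (ii).

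In case (iii), (c1) and (c3) at tilt $f_0-A$ give $T_x/P\to\infty$. It remains to locate the end of the jump. For small $\delta$ let $W_1=W(f(\frac12+\frac\delta2))$ and $W_2=W(f(\frac12+\delta))$, so that $2<W_1<W_2$. Choose $3\eta<W_2-W_1$, put $\mathcal N=e^{(W_1+2\eta)/\theta}/P$, and take $R$ so large that $\mathcal Ne^{-cR^2/\theta}\to0$.

Applying (c2) on the arcs $|s-\frac12|\le\delta/2$ shows that the jump ends within $\mathcal N$ periods with probability tending to 1. In each full period, by (c3), a surviving particle visits $I\ge f(\frac12+\delta)$ between the phases $\frac12+\delta$ and $\frac12+2\delta$. By (c1), the total probability of ending during one of the arcs $(\frac12+2\delta,\frac32-\delta)$ is then at most

$$o(1)+\mathcal N\big(e^{-\sqrt P}+Pe^{-(W_2-\eta)/\theta}\big)\to0 .$$

Thus every long jump ends at phase $\frac12+o(1)$. An immediate relaunch gives the atom in (7). Otherwise the next start occurs at rate $\kappa\Pi(s)$, and summing over the whole periods spent waiting gives the second term. ∎

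&nbsp;

We turn to the background. Let $S(\tau)$ be the probability that a jump, observed from a fixed $I>I_c$ and a fixed phase, lasts a further time $\tau$. Let $\lambda$ be any limit point of $-\tau^{-1}\ln S(\tau)$ as $\tau\to\infty$. At constant tilt the decay rate is the lowest Dirichlet eigenvalue $\lambda_0(f)$ of $-L$, which is continuous and strictly decreasing in $f$ (Step 2 below). Following [4], define $\bar F_0=\gamma\bar f$ by $\lambda_0(\bar f)=\lambda$.

**Theorem 2.** *Assume (5). For every temperature and every frequency,*

$$F_0-\frac{\gamma\,\Delta F}{\sqrt{\gamma^2+\Omega^2}}\;\le\;\bar F_0\;\le\;F_0 . \tag{8}$$

*At fixed $f_0$, $A$ and $\omega$, moreover,*

$$\limsup_{\theta\to0}\bar F_0\;\le\;F_0-\frac{\gamma\,\Delta F}{\sqrt{\gamma^2+\Omega^2}}+\Big(\sqrt2-\frac4\pi\Big)\gamma\omega_0 . \tag{9}$$

The last term in (9) is below $0.141\gamma\omega_0$, whatever the drive. Since $\Delta F$ can be taken large together with $F_0$, the frequency factor in (8) cannot be reduced.

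For constant $D$, the bound $\bar F_0\le F_0$ would follow from Gaussian log-concavity [14]. Here $D$ diverges at the separatrix and that argument is unavailable. We use a two-point maximum principle of Korevaar's type [15], which works because of an inequality satisfied by the pendulum.

*Proof. Step 1: the diffusion coefficient.* Put $\ell=m'/m=-D'/D$. We claim that

$$D\ge1,\qquad \ell>0,\qquad \ell'<0,\qquad \ell''\ge0, \tag{10}$$

$$\ell\le\frac mh\le-\frac{4\ell'}{\ell},\qquad h\ge I-\sqrt2 . \tag{11}$$

Let $M_k=(2\pi)^{-1}\int_0^{2\pi}v^k\,dx$, with $v^2=2(E-1+\cos x)$. Then $dM_k/dE=kM_{k-2}$, $I=M_1$ and $D=M_1M_{-1}\ge1$. Define $r_n=M_1^nM_{-1-2n}/M_{-1}^{n+1}$. The Cauchy–Schwarz inequality gives $r_1>1$, $r_2\ge r_1^2$ and $r_3\ge r_2^2/r_1$. Differentiation gives

$$Ir_n'=nr_n-(2n+1)r_{n+1}+(n+1)r_1r_n .$$

Hence

$$I\ell=r_1-1>0,\qquad I^2\ell'=2r_1^2-3r_2+1<0,$$

$$I^3\ell''=15r_3-21r_1r_2+8r_1^3-2\ \ge\ \frac{3(r_2-r_1^2)(5r_2-2r_1^2)}{r_1}+2(r_1^3-1)\ \ge\ 0 .$$

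This proves (10). Since $\ell$ decreases and $m(I_c)=0$, we have $m=\int_{I_c}^I\ell m\,dJ\ge\ell h$. In particular $m/h$ is nonincreasing. Also $h=\int_2^EdE/M_1$, and $M_1\le\sqrt{2(E-1)}$ by Jensen's inequality. Therefore $h\ge\sqrt{2(E-1)}-\sqrt2\ge I-\sqrt2$.

For the remaining inequality, integrate $\partial_x(\sin x/v)$ over a period to get $M_1=4E(E-2)M_{-3}$. Its logarithmic derivative is

$$\frac1E+\frac1{E-2}=\frac{M_{-1}}{M_1}\Big(1+\frac{3r_2}{r_1}\Big).$$

Combined with $h\ge(E-2)/M_1$, this gives $Im/h\le1+3r_2/r_1$. It therefore suffices to show that

$$4(3r_2-2r_1^2-1)-(r_1-1)(1+3r_2/r_1)\ge0 .$$

The left side increases with $r_2$ and equals $(r_1-1)(r_1+3)>0$ at $r_2=r_1^2$. This proves (11). We shall use the consequence

$$(I-f)\,m\le h\qquad\text{whenever } f\ge\sqrt2 . \tag{12}$$

*Step 2: constant tilt $f\ge\sqrt2$.* The operator $L=\theta\rho^{-1}\partial_ID\rho\,\partial_I$, with absorption at $I_c$, is self-adjoint in $L^2(\rho\,dI)$. Its spectrum is discrete because $U\sim I^2/2$ at infinity. Let $\phi>0$ be its principal eigenfunction, $L\phi=-\lambda_0\phi$.

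The identity $\theta D\rho\phi'=\lambda_0\int_I^\infty\phi\rho\,dJ$ shows that $\phi'>0$. It also gives $\phi'/\phi\ge c/I$ for large $I$, so $\phi\to\infty$. First-order perturbation theory gives $d\lambda_0/df=-\int\phi\phi'\rho/\int\phi^2\rho<0$. By (12), $Lh=(f-I)m\ge-h$, so the Rayleigh quotient of $h$ gives $\lambda_0\le1$.

Consider $\psi=\theta(D\phi')'=(I-f)\phi'-\lambda_0\phi$, which is negative for $I\le f$. For $I>f$,

$$(\rho\psi)'=\rho\phi'\,[1-\lambda_0+(I-f)\ell]>0 .$$

Since $\rho\psi$ is integrable at infinity, it is negative there too. Thus

$$\phi''-\ell\phi'<0\qquad\text{for all } I>I_c. \tag{13}$$

Equivalently, $\phi$ is a concave function of $h$. In particular $c\,g\le\phi\le C(1+h)$, where $g=\min(h,1)$.

*Step 3: the lower bound in (8).* The equation $\dot I=f(t)-I$ has a periodic solution $I^*(t)$, whose minimum is

$$f_*=f_0-A/\sqrt{1+\omega^2}.$$

Put $K=I-I^*(t)+f_*\le I$, and let $\phi$ be the eigenfunction at tilt $f_*$. Both $\ell$ and $D$ decrease, so (13) gives, for $K>I_c$,

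$$\begin{aligned}(\partial_t+L)\phi(K)&=\theta D(I)\big[\phi''(K)-\ell(I)\phi'(K)\big]+(f_*-K)\phi'(K)\\&\ge\theta D(K)\big[\phi''(K)-\ell(K)\phi'(K)\big]+(f_*-K)\phi'(K)=-\lambda_0(f_*)\phi(K).\end{aligned}$$

For every $q\ge2$ one has $Lh^q\le C_q-h^q$. This justifies localization and bounds all moments of $h$ uniformly in time. Hence $e^{\lambda_0(f_*)t}\phi(K_t)$, stopped when $K=I_c$, is a submartingale. The stop occurs no later than the end of the jump.

We may assume $K_0>I_c$, since that region is reached with positive probability. Hölder's inequality then gives
$$c\,e^{-\lambda_0(f_*)\tau}\le C_qS(\tau)^{1-1/q}.$$
Letting $\tau\to\infty$ and then $q\to\infty$ yields $\lambda\le\lambda_0(f_*)$.

*Step 4: the upper bound in (8).* Consider the two drives $f_{1,2}(t)=f_0\pm[f(t)-f_0]$; in this step the subscripts label these drives. For $t\le\tau$ let

$$u_i(I,t)=\mathbb E\big[g(I_\tau);\ \text{survival up to }\tau\ \big|\ I_t=I\big]$$

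under the drive $f_i$. We first show that

$$u_i'/u_i\le m/h . \tag{14}$$

By Doob's transform,
$$\frac{u_i}{h}=\mathbb E\Big[\frac gh(Y_\tau)\exp\int_t^\tau V(Y_r,r)\,dr\Big],\qquad V=\frac{Lh}{h}=\frac{(f_i-I)m}{h}.$$
Here $Y$ has generator $L+(2\theta/h)\partial_I$ and never reaches $I_c$. By (11) and (12),

$$V'=-\frac mh\Big[1-(I-f_i)\Big(\frac mh-\ell\Big)\Big]\le0 .$$

The function $g/h$ is also nonincreasing. Comparison for $Y$ shows that $u_i/h$ is nonincreasing, which is (14).

Now let $\phi$ and $\lambda_0$ belong to the tilt $f_0$, normalized so that $\phi\ge g$. For $\eta>0$, the function $\Phi=e^{-\lambda_0(\tau-t)}\phi+\eta$ solves the static backward equation. For $\beta>0$ put

$$\Psi=\ln u_1(I_1,t)+\ln u_2(I_2,t)-2\ln\Phi(I_0,t)-\beta(\tau-t),\qquad I_0=\tfrac12(I_1+I_2).$$

We claim that $\Psi\le0$ for $0\le t\le\tau$. This holds at $t=\tau$, because $g$ is log-concave. Also $\Psi\to-\infty$, uniformly in $t$, when either $I_i$ tends to $I_c$ or to infinity. If the claim failed, $\Psi$ would therefore attain a positive maximum at finite $I_1,I_2>I_c$ and some $t<\tau$.

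At that point write $w_i=\ln u_i$, $w_0=\ln\Phi$ and $\sigma=\sqrt D$, and let $\sigma_i,\ell_i$ be the values at $I_i$ for $i=0,1,2$. Put $\bar\sigma=(\sigma_1+\sigma_2)/2$. The first-order conditions, and the second derivative in the direction $(\sigma_1,\sigma_2)$, give

$$w_1'=w_2'=w_0'=:p>0,\qquad \partial_t\Psi\le0,\qquad \sigma_1^2w_1''+\sigma_2^2w_2''\le2\bar\sigma^2w_0'' .$$

Insert the three backward equations into $\partial_t\Psi\le0$. The drift terms cancel, because $f_1+f_2=2f_0$ and $I_1+I_2=2I_0$. With $\Gamma=w_0''+p^2-\ell_0p$, we obtain

$$\begin{aligned}\beta/\theta&\le\sum_{i=1,2}\sigma_i^2\,(w_i''+p^2-\ell_ip)-2\sigma_0^2\Gamma\\&\le2(\bar\sigma^2-\sigma_0^2)\Gamma+\tfrac12p^2(\sigma_1-\sigma_2)^2+p\,(2\ell_0\bar\sigma^2-\ell_1\sigma_1^2-\ell_2\sigma_2^2).\end{aligned}$$

By (13), $\Gamma<0$. By (10), both $\sigma$ and $\ell$ are convex. Hence $\bar\sigma\ge\sigma_0$ and $2\ell_0\bar\sigma^2\le\frac12(\ell_1+\ell_2)(\sigma_1^2+\sigma_2^2)$. It follows that

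$$\beta/\theta\le\tfrac12p\,(\sigma_1-\sigma_2)\big[p(\sigma_1-\sigma_2)-(\ell_1-\ell_2)(\sigma_1+\sigma_2)\big]. \tag{15}$$

By symmetry assume $I_1\le I_2$, so that $\sigma_1\ge\sigma_2$. Apply (14) at $I_2$. Since $m/h$ is nonincreasing, (11) gives $p\le-4\ell'/\ell$ throughout $[I_1,I_2]$. Therefore

$$\ell_1-\ell_2\ \ge\ \frac p4\int_{I_1}^{I_2}\ell\,dI\ =\ \frac p2\ln\frac{\sigma_1}{\sigma_2}\ \ge\ p\,\frac{\sigma_1-\sigma_2}{\sigma_1+\sigma_2}.$$

The right side of (15) is thus nonpositive, a contradiction. Letting $\beta,\eta\to0$ gives

$$u_1(I,0)\,u_2(I,0)\le\phi(I)^2\,e^{-2\lambda_0\tau}. \tag{16}$$

It remains to pass to the survival probabilities $S_1=S$ and $S_2$. The probability of surviving one unit of time is at most $Cg$. Indeed, at the constant tilt $f_0+A$, both the probability of leaving $(I_c,I_c+1)$ through the top and the mean exit time are $O(h)$. Hence $S_i(\tau+1)\le Cu_i(I,0)$.

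The two drives differ by a shift of half a period. With positive probability the particle survives that half period and finishes above its starting point, so comparison gives $S_2(\tau)\ge cS_1(\tau)$. Equation (16) now yields $S(\tau)\le Ce^{-\lambda_0(f_0)\tau}$, which completes the proof of (8).

*Step 5: low temperature.* Let $I^{\rm d}(t)$ solve $\dot I=f(t)-I$ from the initial point. The function $X(t)=e^t[I^{\rm d}(t)-I_c]$ increases, because $f>I_c$. Since $D'<0$, Itô's formula and a time change give, while the jump lasts,

$$0<e^t(I_t-I_c)\le X(t)+B(Q_t),\qquad Q_t=2\theta\int_0^te^{2r}D\,dr\ \ge\ Q^0_t:=\theta(e^{2t}-1).$$

Each value $Q_t^0$ equals $Q_r$ for some $r\le t$. Survival therefore implies $B(Q^0_t)>-X(r)\ge-X(t)$. Thus $S$ is at most the survival probability of the Ornstein–Uhlenbeck process obtained by setting $D=1$.

By comparison, a stationary start changes this bound only by a constant factor. The process is then $I^*(t)+Z_t$, with $Z$ stationary and of variance $\theta$. Survival requires $Z>-b$ at every minimum of $I^*$, where $b=f_*-I_c$. The one-period transition operator of $Z$ is self-adjoint with eigenvalues $e^{-nP}$, $n\ge0$. Its restriction to $\{Z>-b\}$ therefore has norm at most $1-(1-e^{-P})\,\mathbb P(Z\le-b)$. Consequently

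$$\lambda\ge e^{-[b^2/2+o(1)]/\theta}.$$

On the other hand, the trial functions $\min(h/\delta,1)$ with small $\delta$ give $\lambda_0(f)\le e^{-[W(f)-o(1)]/\theta}$. By (4) and (11), $W(f)\ge(f-\sqrt2)^2/2$. Hence $\lambda_0(f)<\lambda$ at low temperature for every $f>b+\sqrt2$. This is (9). ∎

&nbsp;

The observations of [4] can now be made quantitative.

(1) Differentiating (6) gives $d\ln n_\alpha/dy=\kappa\Pi-\Pi^{-1}d\Pi/ds$ at $s=\alpha-y$. This is nonnegative if $\kappa\ge16A/(f_0-A-I_c)^2$. For $|F_0-F_2|<\Delta F$ the peak is then a sawtooth, with its maximum at

$$T_x^{(0)}=\frac{T_\Omega}{\pi}\arccos\frac{F_2-F_0}{\Delta F}. \tag{17}$$

This equals $T_\Omega/2$ at $F_0=F_2$ and reaches $T_\Omega$ at $F_0=F_2+\Delta F$, the two values reported in [4]. For larger $F_0$ the peaks stay at multiples of $T_\Omega$. The parameters of Fig. 2 in [4] give $\kappa\approx21$, whereas the condition requires about 4 at threshold. Their $\theta=0.3$ is not very small, so this comparison is only indicative.

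(2) The position of the peaks is not set by the asymmetry of the two states alone. As $\kappa\to0$, the continuous part of (7) becomes proportional to $\Pi(\frac12-y)$. Its maxima lie at *half-integer* multiples of the period, however far $F_0$ is above $F_2+\Delta F$.

(3) The atom in (7) counts particles that turn back briefly and run again. The dwell-time criterion of [4] is designed to ignore such events. If a jump is deemed to end only when $E$ falls to 1, the same proof gives (7) without the atom, the density being renormalized.

(4) At low temperature the drive raises the locked-to-running threshold. By (8), (9) and $\theta\ln\lambda_0\to-W$, the tilt at which the retrapping exponent equals the well depth moves up by $\gamma\Delta F/\sqrt{\gamma^2+\Omega^2}$, to within $0.141\gamma\omega_0$.

We have not estimated the corrections at finite $\gamma/\omega_0$, and we have not proved Theorem 2 for a dwell-time criterion. The inequality $\bar F_0\le F_0$ is shown to be strict only at low temperature and when the shift in (9) exceeds the error term.

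---

[1] H. Risken, *The Fokker–Planck Equation* (Springer, Berlin, 1984), Ch. 11.

[2] E. Ben-Jacob, D. J. Bergman, B. J. Matkowsky and Z. Schuss, Phys. Rev. A **26**, 2805 (1982).

[3] P. Talkner, E. Hershkovitz, E. Pollak and P. Hänggi, Surf. Sci. **437**, 198 (1999).

[4] M. Borromeo and F. Marchesoni, Surf. Sci. **465**, L771 (2000); cond-mat/0009177.

[5] L. Labun and M. Gleiser, arXiv:0801.3221.

[6] M. I. Freidlin, Physica D **137**, 333 (2000).

[7] P. Talkner, Ł. Machura, M. Schindler, P. Hänggi and J. Łuczka, New J. Phys. **7**, 14 (2005).

[8] N. Berglund and B. Gentz, Europhys. Lett. **70**, 1 (2005).

[9] V. N. Smelyanskiy, M. I. Dykman, H. Rabitz and B. E. Vugmeister, Phys. Rev. Lett. **79**, 3113 (1997).

[10] S. Liu, Y. Lou, R. Peng and M. Zhou, arXiv:1903.11757, and references therein.

[11] M. Freidlin and M. Weber, Ann. Appl. Probab. **9**, 611 (1999); see also M. Hairer and G. A. Pavliotis, arXiv:0707.2352.

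[12] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984), Ch. 4; M. V. Day, Stochastics **8**, 297 (1983).

[13] A. I. Neishtadt, J. Appl. Math. Mech. **39**, 594 (1975).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] N. J. Korevaar, Indiana Univ. Math. J. **32**, 603 (1983).
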